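# Analytic approximation, the sharp segment condition, and extension of all orders for Gaussian Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yu, Zhang, Zhang and Zhao proved a Meyers–Serrin theorem ("H = W") for Gaussian Sobolev spaces on open subsets of $\ell^2$. We prove it on every open subset of every separable Banach space, with real-analytic approximants. We then show that, for the Malliavin norms, the segment directions that guarantee density of cylindrical functions are exactly the Cameron–Martin vectors. For bounded, uniformly star-shaped $C^{1,1}$ domains we construct one extension operator that is bounded for all orders and all $1\le p<\infty$. The regularity $C^{1,1}$ is sharp.

## 1. Setting and results

Let $X$ be an infinite-dimensional separable real Banach space with a nondegenerate centered Gaussian measure $\gamma$. Let $(H,|\cdot|)$ be its Cameron–Martin space. Fix functionals $\xi_i\in X^*$, orthonormal in $L^2(\gamma)$, whose span $\Xi$ is norming:
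$$\|x\|=\sup\{\ell(x):\ell\in\Xi,\ \|\ell\|\le1\}.$$
They exist by the Gram–Schmidt process. The vectors $e_i\in H$ defined by $\langle e_i,h\rangle=\xi_i(h)$ form an orthonormal basis. Put $P_nx=\sum_{i\le n}\xi_i(x)e_i$ and $H_n=P_nX$, and let $\gamma_n$ be the standard Gaussian measure on $H_n$. A *slice* is a set $y+H_n$ with $y\in\ker P_n$.

Let $O\subset X$ be open, and let $\partial_i$ be differentiation along $e_i$. The weak derivative $\partial_{i_1}\cdots\partial_{i_k}f$ is the distributional derivative on almost every set $O\cap(y+H_n)$, where $n\ge\max_l i_l$. By Fubini's theorem the choice of $n$ does not matter. Write $D^kf$ for the array of these derivatives and $|D^kf|_q$ for its $\ell^q(\mathbb N^k)$ norm. The Banach space $W^{m,p}_q(O)$ has norm
$$\|f\|_{W^{m,p}_q(O)}=\sum_{k=0}^m\big\|\,|D^kf|_q\big\|_{L^p(O,\gamma)}.$$
The case $q=2$ gives the usual Malliavin norms.

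The *Hilbert setting* is $X=\ell^2$, $\gamma=\bigotimes_iN(0,a_i^2)$ with $\sum a_i^2<\infty$, and $\xi_i=x_i/a_i$. There, by the slicing lemma in [1, §2.2], the spaces $\mathscr W^{m,p}$ and $W^{m,p}$ of [1] are our $W^{m,p}_2$ and $W^{m,p}_p$.

Unless stated otherwise, $m\ge1$, $1\le p<\infty$ and $2\le q<\infty$. **In the Hilbert setting we allow all $1\le q<\infty$.** We abbreviate $W(O)=W^{m,p}_q(O)$. Let $\mathcal C$ be the algebra of functions $\phi(\xi_1,\dots,\xi_n)$ with $\phi\in C_b^\infty(\mathbb R^n)$. Put
$$\delta(x)=\min\{1,\operatorname{dist}(x,X\setminus O)\}.$$

### Previously known results

In the Hilbert setting, [1] proves the following.

1. Fréchet-smooth functions are dense on every open set. They can be chosen with each $|D^kf|_1$ bounded on bounded sets where $\inf\delta>0$ (Theorem 1.1).
2. Cylindrical functions are dense under the segment condition with directions in $\widetilde H=\{h:\sum h_i^2/a_i^4<\infty\}$ (Theorem 1.2). Density can fail for one particular direction outside $H$ (§3.3).
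3. Ellipsoids are $W^{1,p}_2$-extension domains (§4.2).

Extension from balls is also the subject of the preprint [2]. I have not seen its full text, and I compare with the statement in [1].

In general Wiener spaces, Hino [3] proved cylindrical density for $m=1$, $p=q=2$ on $H$-convex, $H$-open sets. Bogachev, Pilipenko and Shaposhnikov [4] constructed convex sets without first-order extensions.

### New results

**Theorem A (analytic H = W).** Let $O\subset X$ be any open set.

(a) There is an open set $\Omega$ in the complexification $X_{\mathbb C}$, depending only on $O$ and satisfying $\Omega\cap X=O$, such that the members of $W(O)$ that extend holomorphically to $\Omega$ are dense in $W(O)$.

(b) The members of $W(O)$ that agree near each point with a function in $\mathcal C$ are also dense.

(c) In the Hilbert setting one can take $\Omega=\{x+iy:\|y\|<\delta(x)/5\}$. The analytic approximants $v$ can then be chosen with every $|D^kv|_1$ bounded on bounded sets where $\inf\delta>0$.

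Part (c) contains [1, Theorem 1.1]. The proof in [1] uses smooth bump functions, whereas $C[0,1]$ and $\ell^1$ have no nonzero $C^1$ function with bounded support [5]. Theorem A covers these spaces, and in particular classical Wiener space.

Let $H^{(q)}=\{h\in H:(\xi_i(h))_i\in\ell^q\}$. Thus $H^{(q)}=H$ for $q\ge2$. In the Hilbert setting, $\widetilde H\subsetneq H^{(1)}$.

**Theorem B (sharp segment condition).**

(a) Suppose each point of $\partial O$ has an open neighborhood $\mathcal U$ and a vector $h\in H^{(q)}$ with $(\overline O\cap\mathcal U)+th\subset O$ for $0<t<1$. Then $\mathcal C$ is dense in $W(O)$.

(b) For every $v\in X\setminus H$ there is a connected open set $O$ with $\overline O+tv\subset O$ for all $t>0$, such that $\mathcal C$ is not dense in $W^{m,p}_q(O)$ for any $m\ge1$, $p\ge1$, $q\ge2$.

Since $\bigcup H_n$ is dense in $X$, part (a) applies to all open convex sets. It also applies to $\{G<0\}$ whenever $G\in C^1(X)$ has $0$ as a regular value.

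**Theorem C (extension of all orders).** Let $G:X\to\mathbb R$ have a bounded Lipschitz Fréchet derivative $G':X\to X^*$. Suppose $O=\{G<0\}$ is nonempty, $\{G\le1\}$ is bounded, and for some $x_0\in X$ and $c_0>0$,
$$G'(x)(x-x_0)\ge c_0\qquad\text{whenever }|G(x)|\le1.\tag{1}$$
Then there is one linear operator $E$, with $Ef=f$ on $O$, that is bounded from $W^{m,p}_2(O)$ to $W^{m,p}_2(X)$ for all $m\ge0$ and $1\le p<\infty$.

This applies to every ball in a separable space $L^r$ or $\ell^r$, $2\le r<\infty$, for every nondegenerate $\gamma$. Take $G=\zeta(\|x-x_0\|^r/R^r)$, where $\zeta$ is smooth and nondecreasing, equals $2t-2$ for $t\le2$, and is constant for $t\ge3$.

It also covers the ellipsoids $\{\sum c_i(x_i-x_i^0)^2<1\}$ of [1], where $c_i>0$ and $\sup c_i<\infty$. Up to a null set, these are balls in the larger Hilbert space $\{\sum c_ix_i^2<\infty\}$, and almost all slices are unchanged.

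**Theorem D (sharpness).** Let $1\le r<\infty$, $X=\ell^r$, $\gamma=\bigotimes N(0,a_i^2)$ with $a_i>0$ and $\sum a_i^r<\infty$, and $\xi_i=x_i/a_i$. Let $O$ be the unit ball, and fix $m\ge1$ and $p$. Every function in $W^{m,p}_2(O)$ extends to $W^{m,p}_2(X)$ if and only if $r\ge2$.

For $1<r<2$, the function $G$ above satisfies all hypotheses of Theorem C, except that $G'$ is only $(r-1)$-Hölder. So $C^{1,1}$ cannot be replaced by $C^{1,\alpha}$ for any $\alpha<1$.

We do not claim that $H^{(q)}$ is optimal for $q<2$, and we do not treat sets that are merely $H$-open.

## 2. Preliminaries

We use the following standard facts [6, Chapters 2–3]. The space $H$ is dense in $X$, and $\|x\|$ has moments of all orders. Also $P_nx\to x$ almost everywhere and in $L^2(\gamma;X)$.

We say that $f$ is *carried by* $K$ if it vanishes almost everywhere outside $K$. Fix a smooth $\theta:\mathbb R\to[0,1]$ with $\theta=0$ on $(-\infty,1/2]$ and $\theta=1$ on $[3/4,\infty)$.

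**(P1) Locality.** Weak derivatives are local, since they are local on slices and $X$ is Lindelöf. If $f\in W(O)$ is carried by a compact set $K$, its zero extension therefore belongs to $W(X\setminus(K\cap\partial O))$.

**(P2) Multipliers.** Call a Borel function $\phi$ a *multiplier* if it is $C^m$ on slices and $|D^k\phi|_q$ is bounded for $k\le m$. Multiplication by $\phi$ is bounded on $W(O)$, because
$$|D^k(\phi f)|_q\le\sum_j\binom kj|D^j\phi|_q\,|D^{k-j}f|_q.$$

**(P3) Separation.** Let $A,B$ be disjoint compact sets. The compact sets $\{(x,y)\in A\times B:P_nx=P_ny\}$ decrease to the empty set, so $P_nA\cap P_nB=\varnothing$ for large $n$. Hence some $\eta\in\mathcal C$ equals $1$ near $A$ and $0$ near $B$.

Now let finitely many open sets $\mathcal U_l$ cover a compact set $K$. Choose compact sets $K_l\subset\mathcal U_l$ covering $K$, and separate $K_l$ from $K\setminus\mathcal U_l$ by $\eta_l$. The functions $\eta_l\prod_{j<l}(1-\eta_j)$ split any $f\in W(O)$ carried by $K$ into pieces carried by compact subsets of the sets $K\cap\mathcal U_l$.

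**(P4) The whole space.** Let $\mathcal E\subset\mathcal C$ consist of the functions with an entire extension to $X_{\mathbb C}$ that is bounded on $\{x+iy:\|y\|\le1\}$. Then $\mathcal E$ is dense in $W(X)$.

Indeed, let $f_n$ be the conditional expectation of $f$ given $\xi_1,\dots,\xi_n$. By Fubini's theorem, $D^kf_n$ is the conditional expectation of $D^kf$, with entries involving an index above $n$ replaced by zero. Martingale convergence in $L^p(\gamma;\ell^q)$ gives $f_n\to f$ in $W(X)$. Now cut off and mollify in $\mathbb R^n$, and convolve with a narrow Gaussian kernel.

**(P5) Gaussian averages.** Let $u$ be Borel and of polynomial growth. Then $u_s(x)=\int u(x+sy)\,d\gamma(y)$ is smooth on slices. Its $k$-th derivatives are $s^{-k}$ times the integrals of $u(x+s\,\cdot)$ against Hermite polynomials of degree $k$. Bessel's inequality gives
$$|D^ku_s(x)|_2\le\sqrt{k!}\,s^{-k}\|u(x+s\,\cdot)\|_{L^2(\gamma)}.\tag{2}$$

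The next lemma uses two known constructions: Gaussian averaging as in Goodman [7], and the quadratic cutoff of [1].

**Lemma 1.** There are functions $\chi_n$, smooth on slices and vanishing outside compact sets, with the following properties. For each $k$, $\sup_{n,x}|D^k\chi_n(x)|_q<\infty$. Moreover, $\chi_n\to1$ almost everywhere, and $\chi_nf\to f$ for every $f\in W(O)$. If $q\ge2$, the compact sets can be chosen inside any prescribed Borel linear subspace $L$ of full measure.

*Proof.* For $q\ge2$, choose compact sets $K_n\subset L$ with measure greater than $1-2^{-n}$ for both $\gamma$ and $\gamma*\gamma$. Put $g_n(x)=\gamma(K_n-x)$ and $\chi_n=\theta(g_n)$. If $x\notin K_n-K_n$, then $K_n-x$ misses $K_n$, so $\chi_n(x)=0$. The derivative bounds follow from (2). Since $\sum_n\int(1-g_n)\,d\gamma<\infty$, we have $g_n\to1$ almost everywhere.

In the Hilbert setting, choose $1\le d_i\to\infty$ with $\sum d_ia_i^2<\infty$, and put $Q=\sum d_ix_i^2$. This function is finite almost everywhere and has compact sublevel sets. Where it is finite, $|DQ|_1\le CQ^{1/2}$ and $|D^2Q|_1\le C$. Take $\chi_n=1-\theta(Q/n^2)$, with value $0$ where $Q=\infty$.

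In both cases, for almost every $x$ and all large $n$, we have $\chi_n(x)=1$ and $D^k\chi_n(x)=0$ for $k\ge1$. Apply (P2) and dominated convergence. ∎

## 3. Proof of Theorem A

As in Meyers–Serrin [8] and Whitney [9], we sum approximations of localized pieces. In place of bump functions we use entire functions that are very small on prescribed complex neighborhoods.

### 3.1. Entire cutoffs

Put $\Theta(z)=\pi^{-1/2}\int_{-\infty}^0e^{-(z+u)^2}du$, and define
$$\kappa(t)=\mathbf 1_{\{t>0\}}(1-e^{-t^2})^{m+1},\qquad \kappa_N(z)=(1-e^{-z^2})^{m+1}\Theta(Nz).$$
On the real line,
$$\kappa_N(t)-\kappa(t)=\Big(\frac{1-e^{-t^2}}t\Big)^{m+1}N^{-m-1}R_0(Nt),$$
where $R_0(t)=t^{m+1}(\Theta(t)-\mathbf 1_{\{t>0\}})$ belongs to $C_b^m(\mathbb R)$. Hence $\kappa_N\to\kappa$ in $C_b^m(\mathbb R)$.

Write $s_-=\max(-s,0)$. The integral formula gives $|\Theta(s+it)|\le e^{t^2-s_-^2}$. Therefore, for $N^2\ge m+1$,
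$$|\kappa_N(s+it)|\le2^{m+1}\exp\big(N^2(2t^2-s_-^2)\big).\tag{3}$$

Call $\varphi$ *admissible* if it is a constant plus a member of $\Xi$. In the Hilbert setting, also admit $\varphi(x)=c-\|x-z\|^2$.

**Lemma 2.** Let $u\in W(X)$ be carried by a compact set $S$. Let finitely many admissible functions $\varphi_j$ be positive on $S$. For each $\varepsilon>0$ there is $b\in\mathcal E$ such that
$$\Big\|u-b\prod_j\kappa_N(\varphi_j)\Big\|_{W(X)}<\varepsilon\qquad\text{for all large }N.$$

*Proof.* Choose $\alpha_j\in C_c^\infty(0,\infty)$ equal to $1/\kappa$ on $\varphi_j(S)$. Both $\alpha_j(\varphi_j)$ and $\kappa(\varphi_j)$ are multipliers. Thus $u'=u\prod\alpha_j(\varphi_j)$ lies in $W(X)$, and $u=u'\prod\kappa(\varphi_j)$.

By (P4), choose $b\in\mathcal E$ so close to $u'$ that $\|u-b\prod\kappa(\varphi_j)\|_{W(X)}<\varepsilon$. Now use the convergence $\kappa_N\to\kappa$ in $C_b^m$, and the bound $|D^k\varphi_j(x)|_1\le C(1+\|x\|)$ for $k\ge1$. ∎

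It is essential that $b$ does not depend on $N$.

### 3.2. Decomposition

Fix $f\in W(O)$ and $\varepsilon>0$. By Lemma 1 we may assume that $f$ is carried by a compact set $K\subset X$. By (P3), choose $\eta_n\in\mathcal C$ equal to $1$ on $K\cap\{\delta\ge1/n\}$ and to $0$ on $K\cap\{\delta\le1/(n+1)\}$. Put $\eta_0=0$.

Then $f=\sum_n(\eta_n-\eta_{n-1})f$ almost everywhere on $O$. The $n$-th term is carried by $K\cap\{1/(n+1)\le\delta\le2/n\}$. Split it by (P3) into finitely many pieces of diameter at most $1/n$.

We obtain $f=\sum_if_i$, where $f_i$ is carried by a nonempty compact set $S_i\subset O$ with
$$\operatorname{diam}S_i\le1/n_i,\qquad \delta\le2/n_i\ \text{ on }S_i.$$
Each value of $n_i$ occurs only finitely often. By (P1), $f_i\in W(X)$. Fix $z_i\in S_i$.

We will choose functions $v_i$ with
$$\|v_i-f_i\|_{W(X)}<\varepsilon2^{-i}\tag{4}$$
such that $v=\sum v_i$ converges pointwise on $O$. The series $\sum(v_i-f_i)$ then converges in $W(O)$ to $v-f$. Hence $v\in W(O)$ and $\|v-f\|_{W(O)}\le\varepsilon$.

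### 3.3. Parts (a) and (b)

Take a dense sequence $(x_j)$ in $O$, and put $r_j=\delta(x_j)/6$. The balls $B_j=B(x_j,r_j)$ cover $O$. Set
$$\Omega_j=\{x+iy:x\in B_j,\ \|y\|<2^{-j}r_j\},\qquad\Omega=\bigcup_j\Omega_j.$$
Let $J_i=\{j\le n_i:r_j>2/n_i\}$. Each $j$ belongs to $J_i$ for all but finitely many $i$.

Fix $i$. Since $\delta$ is $1$-Lipschitz, $\|z_i-x_j\|>5r_j$ for $j\in J_i$. Choose $\ell_j\in\Xi$ with $\|\ell_j\|\le1$ and $\ell_j(z_i-x_j)>5r_j$. Define
$$\varphi_j(x)=2^{-j}\big(\ell_j(x-x_j)-3r_j\big).$$
Then $\varphi_j>0$ on $S_i$. On $\Omega_j$,
$$\operatorname{Re}\varphi_j\le-2\cdot2^{-j}r_j,\qquad|\operatorname{Im}\varphi_k|\le2^{-k}2^{-j}r_j\quad(k\in J_i).$$
Since $\sum_{k\ge1}4^{-k}=1/3$, estimate (3) gives
$$\Big|\prod_{k\in J_i}\kappa_N(\varphi_k)\Big|\le2^{(m+1)|J_i|}\exp(-3N^24^{-j}r_j^2)\qquad\text{on }\Omega_j.$$

By Lemma 2, we can therefore choose an entire function $v_i=b\prod_{k\in J_i}\kappa_N(\varphi_k)$ that satisfies (4) and has $|v_i|\le2^{-i}$ on $\Omega_j$ for all $j\in J_i$. The series $\sum v_i$ converges uniformly on each $\Omega_j$. Its sum is holomorphic on $\Omega$, which proves (a).

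For (b), choose $\alpha_j\in C_c^\infty(0,\infty)$ equal to $1$ on $\varphi_j(S_i)$. Put $v_i=b\prod_{j\in J_i}\alpha_j(\varphi_j)\in\mathcal C$, with $b\in\mathcal C$ so close to $f_i$ that (4) holds. Only finitely many $v_i$ are nonzero on each $B_j$.

### 3.4. Part (c)

Apply Lemma 2 to $f_i$ with the single polynomial $\varphi(x)=4n_i^{-2}-\|x-z_i\|^2$, extended holomorphically.

Suppose $\delta(x)\ge10/n_i$ and $\|y\|<\delta(x)/5$. Then $R=\|x-z_i\|\ge\frac45\delta(x)\ge8/n_i$, and $\|y\|\le R/4$. Thus
$$\operatorname{Re}\varphi(x+iy)\le-\tfrac78R^2,\qquad|\operatorname{Im}\varphi(x+iy)|\le\tfrac12R^2.$$
By (3), $|\kappa_N(\varphi(x+iy))|\le2^{m+1}e^{-N^2R^4/4}$.

For real $s<0$, Cauchy's estimate on the disc of radius $|s|/4$ gives $|\kappa_N^{(k)}(s)|\le C_k|s|^{-k}e^{-N^2s^2/4}$. Also $|D\varphi|_1\le CR$ and $|D^2\varphi|_1\le C$, because $\sum a_j^2<\infty$.

Hence, for large $N$, the function $v_i=b\,\kappa_N(\varphi)$ satisfies (4) and
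$$|v_i(x+iy)|+\sum_{k\le i}|D^kv_i(x)|_1\le2^{-i}$$
at all such $x,y$. Each individual $|D^kv_i|_1$ is bounded on bounded subsets of $X$. Summing over $i$ proves (c). ∎

## 4. Proof of Theorem B

### Part (a)

By Lemma 1 and (P3), we may assume that $f$ is carried by a compact set $K\subset\overline O$ lying either in $O$ or in one of the neighborhoods $\mathcal U$. In the first case, (P1) and (P4) finish the proof.

In the second case put $B=K\cap\partial O$, and extend $f$ and its derivatives by zero. Then $f\in W(X\setminus B)$. For large $j$ we have $B-h/j\subset\mathcal U$, so the segment condition implies $(B-h/j)\cap\overline O=\varnothing$.

Since $B$ is compact, we can choose $h_j=P_{n_j}h/j$ with $(B-h_j)\cap\overline O=\varnothing$. The coefficient sequences of $h_j$ tend to zero in both $\ell^2$ and $\ell^q$. Put
$$\hat h_j=\sum_i\xi_i(h_j)\xi_i,\qquad\omega_j=1-\theta(\hat h_j),\qquad T_jg=(\omega_jg)(\,\cdot+h_j).$$

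The Cameron–Martin formula reads
$$\int F(x+h_j)\,d\gamma(x)=\int Fe^{\hat h_j-|h_j|^2/2}\,d\gamma.$$
The density is at most $e$ on the support of $\omega_j$. Hence the operators $T_j$ are uniformly bounded on $L^p(\gamma;\ell^q)$. Since $\hat h_j\to0$ in measure, $T_jg\to g$ for bounded continuous $g$. By density this holds for all $g\in L^p(\gamma;\ell^q)$.

For $k\ge1$, we have $|D^k\omega_j|_q\le o(1)\mathbf 1_{\{\hat h_j\le1\}}$. The product rule therefore shows that $T_jf\in W(X\setminus(B-h_j))$ and that $D^kT_jf-T_jD^kf\to0$ in $L^p$. Thus $T_jf\to f$ in $W(O)$.

By (P3), choose $\eta\in\mathcal C$ equal to $1$ on $(K-h_j)\cap\overline O$ and to $0$ near $B-h_j$. Then $\eta T_jf\in W(X)$, and it equals $T_jf$ on $O$. Now apply (P4). ∎

### Part (b)

We adapt the geometry of the example in [1, §3.3] to an arbitrary direction.

Since $v\notin H$, there are $\ell_n\in X^*$ with $\ell_n(v)=1$ and $\|\ell_n\|_{L^2(\gamma)}\le2^{-n}$. The subspace $L=\{x:\ell_n(x)\to0\}$ has full measure and does not contain $v$. Take the cutoffs $\chi_n$ of Lemma 1 for this $L$ and $q=2$.

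Choose $0\ne s\in\Xi$ with $s(v)=0$, and choose $i$ with $s(e_i)\ne0$. On lines parallel to $e_i$ the $\chi_n$ are uniformly Lipschitz. They therefore tend to $1$ at every point of almost every such line. So we can fix $\chi=\chi_n$ that is nonzero at the crossing point with $\{s=0\}$ on a set of lines of positive measure. On these lines $\chi^2\mathbf 1_{\{s>0\}}$ has a jump. Thus
$$\chi^2\mathbf 1_{\{s>0\}}\notin W^{1,1}_q(X).\tag{5}$$

Let $K\subset L$ be a compact set outside which $\chi$ vanishes. Put $\pi x=x-\ell_1(x)v$. Since $v\notin L$, the map $\pi$ is injective on $K$, hence a homeomorphism onto $\pi K$. By Tietze's theorem there is a continuous function $g$ on $\ker\ell_1$ with $g(\pi x)=\ell_1(x)$ for $x\in K$. Define
$$\Phi(x)=\ell_1(x)-g(\pi x)+s(x)^2,\qquad O=\{\Phi>0\}.$$
Then $\Phi(x+tv)=\Phi(x)+t$. So $\overline O+tv\subset O$ for $t>0$, and $O$ is homeomorphic to $\ker\ell_1\times(0,\infty)$. Moreover,
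$$O\cap K=K\setminus\{s=0\}.$$

On $O$, the function $u=\chi\mathbf 1_{\{s>0\}}$ agrees locally with $\chi$ or with $0$. It therefore lies in every $W^{m,p}_q(O)$ with $q\ge2$.

Suppose $u_j\in\mathcal C$ converge to $u$ in one of these spaces. They then converge in $W^{1,1}_q(O)$. Since $K\setminus O$ is null, $\chi u_j$ is Cauchy in $W^{1,1}_q(X)$. Its limit is $\chi^2\mathbf 1_{\{s>0\}}$, which contradicts (5). ∎

## 5. Proof of Theorem C

In this section all arrays carry the Hilbert–Schmidt norm, written $|\cdot|$. Constants never depend on $f$ or on the dimension $n$.

Let $M$ be the Lipschitz constant of $G'$. Define $V:X\to H$ by $\langle V(x),h\rangle=G'(x)h$, and put $\sigma=|V|$. Both are bounded and Lipschitz. By (1), $\sigma>0$ on $\{|G|\le1\}$. However, $\inf_{\partial O}\sigma$ can be zero, as it is for a Hilbert ball. We construct the extension at the local scale $\sigma$ and control the resulting negative powers of $\sigma$ by a Hardy inequality.

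After perturbing $x_0$ and decreasing $c_0$, we may assume $x_0\in H$. Near each point of $\partial O=\{G=0\}$, the function $G$ is strictly monotone along some $e_i$. Hence $\gamma(\partial O)=0$, and by Theorem B, $\mathcal C$ is dense in every $W^{m,p}_2(O)$.

Put $\nu_N^2=\int\|y-P_Ny\|^2d\gamma(y)$, with $P_0=0$. Then $\nu_N\to0$. Testing with functionals gives $\|h\|\le\nu_N|h|$ for $h\in H$ orthogonal to $H_N$.

We also use a standard trace estimate. Let $B$ be a bilinear form on $H_n$ with $|B(h,k)|\le M\|h\|\|k\|$. Then its restriction to $H_n\ominus H_N$ satisfies
$$\|B|_{H_n\ominus H_N}\|_{\rm trace}\le M\nu_N^2.\tag{6}$$
Indeed, let $(u_i)$ and $(w_i)$ be orthonormal bases of this subspace, and let $g_i$ be independent standard Gaussians. Then $\sum B(u_i,w_i)=\mathbb E\,B(\sum g_iu_i,\sum g_iw_i)$. By the Cauchy–Schwarz and Jensen inequalities, this is at most $M\nu_N^2$.

### 5.1. A Hardy inequality

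**Lemma 3.** For $f\in\mathcal C$ and integers $i,j\ge0$,
$$\big\|\sigma^{-j}|D^if|\big\|_{L^p(\{-1/2<G<0\})}\le C\|f\|_{W^{i+j,p}_2(O)}.$$

*Proof.* Put $\rho=\sigma+\max(-G-\frac12,0)$. It is positive on $\overline O$, equals $\sigma$ where $G\ge-1/2$, and is at least $1/2$ where $G\le-1$.

For $n>N$, work on $O_n=O\cap H_n$ with the Lipschitz vector field $Y=(P_n-P_N)V$. Almost everywhere on $O_n$,
$$|Y|\le\rho,\quad\partial_YG=|Y|^2,\quad|\operatorname{div}Y|\le M\nu_N^2,\quad|\partial_Y\rho|\le M\nu_0\nu_N\rho+\rho^2.$$
The third bound is (6). The fourth uses $\operatorname{Lip}(\sigma)\le M\nu_0$ and $\|Y\|\le\nu_N|Y|$. Furthermore,
$$\langle x,Y\rangle=G'(x)(x-x_0)+\langle V,x_0-P_Nx\rangle\ge c_0-C_N\rho.$$
Here we use the boundedness of $O$, together with (1) where $G\ge-1$, and $\rho\ge1/2$ elsewhere.

Let $g\ge0$ be Lipschitz near the compact set $\overline O\cap H_n$. Integrate by parts against $\phi_\varepsilon=\min(1,G_-/\varepsilon)$, which satisfies $\partial_Y\phi_\varepsilon\le0$. Letting $\varepsilon\to0$ gives
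$$\int_{O_n}g\,(\langle x,Y\rangle-\operatorname{div}Y)\,d\gamma_n\le\int_{O_n}\partial_Yg\,d\gamma_n.$$

For $j\ge1$, take $g=(u\rho^{-j})^p$ with $u=|D^if|$, and note that $|\nabla u|\le|D^{i+1}f|$. Choose $N$ so that $M\nu_N^2+jpM\nu_0\nu_N\le c_0/2$. Then
$$\frac{c_0}2\int_{O_n}(u\rho^{-j})^p\,d\gamma_n\le C\int_{O_n}(u\rho^{-j})^{p-1}\rho^{1-j}\big(u+|D^{i+1}f|\big)\,d\gamma_n.$$
All these integrals are finite. Hölder's inequality and induction on $j$ give, for large $n$,
$$\big\|\rho^{-j}|D^if|\big\|_{L^p(O_n,\gamma_n)}\le C\sum_{l\le i+j}\|D^lf\|_{L^p(O_n,\gamma_n)}.$$

Finally, $\int_{O_n}F\,d\gamma_n=\int(\mathbf 1_OF)(P_nx)\,d\gamma(x)$. Let $n\to\infty$, using Fatou's lemma on the left. On the right use dominated convergence and $\gamma(\partial O)=0$. ∎

### 5.2. Regularization

For a small fixed $\epsilon>0$, put $G_s(x)=\int G(x+\epsilon sy)\,d\gamma(y)$. Let $V_s$ be its $H$-gradient, which is the same average of $V$. The derivative $G_s'$ has the same bound and Lipschitz constant as $G'$. Choose $\epsilon$ so that
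$$|G_s-G|\le s^2/2,\qquad|V_s-V|\le s/4\qquad(s>0).\tag{7}$$
Apply (2) to $G$ minus its affine Taylor polynomial at $x$. This gives
$$|D^kG_s|\le C_ks^{2-k}\qquad(k\ge2).\tag{8}$$

Fix $\beta\in C_c^\infty(1,6)$ with $0\le\beta\le1$ and $\beta=1$ on $[2,5]$. Define
$$\Gamma=\int_0^\infty\beta(G_s/s^2)\,s\,ds\ \text{ on }\{G>0\},\qquad U=\int_0^\infty\beta(|V_s|/s)\,V_s\,\frac{ds}s\ \text{ on }X.$$

By (7), the first weight vanishes unless $\frac12<G/s^2<\frac{13}2$, and it equals $1$ when $3\le G/s^2\le4$. The second weight vanishes unless $\frac34<\sigma/s<\frac{25}4$, and it equals $1$ when $3\le\sigma/s\le4$. Where it is nonzero, $|V_s-V|\le\sigma/3$. Consequently,
$$\Gamma\asymp G,\qquad|U|\asymp\sigma,\qquad\langle U,V\rangle\asymp\sigma^2.\tag{9}$$

The map $U:X\to H$ is continuous. The functions $\Gamma$ and $U$ are smooth on slices within $\{G>0\}$ and $\{\sigma>0\}$ respectively. By (8), the $k$-th derivative of $\beta(|V_s|/s)$ has norm at most $C_ks^{-k}$. Hence
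$$|D^kU|\le C_k\sigma^{1-k}\qquad\text{on }\{\sigma>0\}.\tag{10}$$

**Lemma 4.** There is $t_0>0$ such that, for $0<t\le t_0$ and every Borel $g\ge0$,
$$\int_{\{G<1\}}g(x-tU(x))\,d\gamma(x)\le C\int_Xg\,d\gamma.$$

*Proof.* By (9) and (10), the maps $P_nU:H_n\to H_n$ are Lipschitz, uniformly in $n$. Their derivatives vanish almost everywhere on $\{\sigma=0\}$.

On $\{\sigma>0\}$, differentiate the integral defining $P_nU$. The integrand is the sum of a bounded multiple of the Hessian of $G_s|_{H_n}$ and a rank-one operator of bounded norm. The range of integration has bounded $ds/s$-measure. By (6), the derivative of $P_nU$ therefore has uniformly bounded trace norm.

Thus, for small $t$, the map $\Psi_n=I-tP_nU$ is bi-Lipschitz on $H_n$, with Jacobian at least $1/2$. For $x\in H_n$ we have $\langle x,V_s(x)\rangle=G_s'(x)x$, so $|\langle x,U(x)\rangle|\le C\|x\|$. It follows that $|\Psi_nx|^2-|x|^2\le C$ on $H_n\cap\{G<1\}$. Changing variables gives
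$$\int_{H_n\cap\{G<1\}}g\circ\Psi_n\,d\gamma_n\le C\int_{H_n}g\,d\gamma_n.$$

Now $\Psi_n(P_nx)\to x-tU(x)$ almost everywhere. For bounded continuous $g\ge0$, the claim follows from Fatou's lemma and dominated convergence. It extends to Borel $g$ by regularity of finite Borel measures. ∎

### 5.3. The operator

Decrease $t_0$ if necessary. By (9) and Taylor's formula, the point $y=x-tU(x)$ satisfies, for $0<t\le t_0$,
$$c_1t\sigma(x)^2\le G(x)-G(y)\le Ct\sigma(x)^2,\qquad\tfrac12\sigma(x)\le\sigma(y)\le2\sigma(x).\tag{11}$$

On $\Sigma=\{0<G<1\}$ put $\tau=A\Gamma/|U|^2\asymp G/\sigma^2$. Choose the constant $A$ so large that $c_1\tau\sigma^2\ge2G$. After a further decrease of $t_0$, the conditions $x\in\Sigma$ and $\tau(x)\le t\le t_0$ imply
$$G(x)\le\min\{\tfrac12,\sigma(x)^2\},\qquad-\tfrac12<G(y)<0,\qquad c_2t\le\frac{-G(y)}{\sigma(y)^2}\le C_2t.\tag{12}$$

We use Stein's kernel [10, Chapter VI, §3.2]. It is a continuous function $\psi$ on $[1,\infty)$, decaying faster than every power, with
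$$\int_1^\infty\psi\,d\lambda=1,\qquad\int_1^\infty\lambda^a\psi\,d\lambda=0\quad(a=1,2,\dots).$$
Fix $\eta\in C_c^\infty(-t_0,t_0)$ equal to $1$ near $0$. For $f\in\mathcal C$, put $Ef=f$ on $\overline O$, $Ef=0$ on $\{G\ge1\}$, and
$$Ef(x)=\int_1^\infty\psi(\lambda)\,\eta(\lambda\tau(x))\,f\big(x-\lambda\tau(x)U(x)\big)\,d\lambda\qquad(x\in\Sigma).$$
By (12), $Ef$ depends only on $f|_O$ and vanishes where $G>1/2$. It is smooth on slices within $\{G>0\}$, and it vanishes on $\Sigma\cap\{\tau>t_0\}$.

### 5.4. Pointwise estimates

Fix $x\in\Sigma$ with $\tau(x)\le t_0$, and put $d=G(x)/\sigma(x)$. By (12), $d\le\sqrt G\le\sigma$ at $x$.

For $s\asymp\sqrt G$, estimates (7) and (8) give $s^{-2}|D^kG_s|\le C_kd^{-k}$ for $k\ge1$. Hence $|D^k\Gamma|\le C_kGd^{-k}$. By (10), $|D^kU|\le C_k\sigma d^{-k}$. The product and chain rules now give
$$\sigma|D^k\tau|+|D^k(\tau U)|\le C_kd^{1-k}\qquad(k\ge0).\tag{13}$$

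Give $\mathbb R\oplus H$ the Hilbert norm $(\sigma(x)^2t^2+|h|^2)^{1/2}$, with $x$ held fixed. Let $\iota h=(0,h)$, and put
$$F(t,y)=\eta(t)f(y),\qquad Z=(\tau,-\tau U),\qquad z_\lambda=(0,x)+\lambda Z(x).$$
In this norm, (13) says $|D^kZ(x)|\le C_kd^{1-k}$. If $\mathbf D$ denotes differentiation along $\mathbb R\oplus H$, then
$$|\mathbf D^lF(t,y)|\le C_l\mathbf 1_{\{|t|<t_0\}}\sum_{i\le l}\sigma(x)^{i-l}|D^if(y)|.\tag{14}$$

By the chain rule, $D^kEf(x)$ is the sum of the main term
$$\int_1^\infty\psi(\lambda)\eta(\lambda\tau)\,(D^kf)(x-\lambda\tau U)\,d\lambda\tag{15}$$
and finitely many error terms. Up to a permutation of indices, each error term has the form
$$R=\Big(\int_1^\infty\psi(\lambda)\lambda^a\,\mathbf D^jF(z_\lambda)\,d\lambda\Big)[D^{k_1}Z,\dots,D^{k_a}Z,\iota,\dots,\iota],$$
where $1\le a\le j\le k$ and $\sum_{b=1}^a(k_b-1)=k-j$. The contractions increase the Hilbert–Schmidt norm by a factor of at most $Cd^{j-k}$.

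We claim that for every $l\ge j$,
$$|R|\le C\,d^{l-k}\int_1^\infty\lambda^{-2}|\mathbf D^lF(z_\lambda)|\,d\lambda.\tag{16}$$
For $l=j$ this follows from the decay of $\psi$. For $l>j$, subtract from $\lambda\mapsto\mathbf D^jF(z_\lambda)$ its Taylor polynomial of degree $l-j-1$ at $\lambda=1$. Since $a\ge1$, the moment conditions show that this does not change the integral. Since $|Z|\le Cd$, the remainder has norm at most
$$Cd^{l-j}\lambda^{l-j-1}\int_1^\lambda|\mathbf D^lF(z_\mu)|\,d\mu.$$
Fubini's theorem and the decay of $\psi$ give (16).

**Matching at the boundary.** Let $x\in\Sigma$ tend to $x_*\in\partial O$. Then $\sigma(x)\to\sigma(x_*)>0$, while $\tau$ and $d$ tend to $0$. By (14) and (16) with $l=k+1$, the error terms tend to zero. The main term (15) tends to $D^kf(x_*)$.

So on each slice, $Ef-f$ vanishes on the closed set $\{G\le0\}$ and is smooth outside it. All its derivatives tend to zero at the boundary of that set. By the mean value theorem and induction, $Ef$ is smooth on the whole slice.

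### 5.5. Integration

Fix $k\ge0$, and put
$$J=\mathbf 1_{\{-1/2<G<0\}}\sum_{i\le k}\sigma^{i-k}|D^if|.$$
Use (11), (12), (14), (15), and (16) with $l=k$. Substituting $t=\lambda\tau(x)$ gives
$$|D^kEf(x)|\le C\int_{\tau(x)}^{t_0}J(x-tU(x))\,\frac{\tau(x)\,dt}{t^2}.$$
The measure in this integral has mass at most $1$ and is dominated by $dt/t$.

Let $A_t$ be the set of $y$ with $\sigma(y)>0$ and $c_2t\le-G(y)/\sigma(y)^2\le C_2t$. Jensen's inequality and (12) give, for every $x\in\Sigma$,
$$|D^kEf(x)|^p\le C\int_0^{t_0}(J^p\mathbf 1_{A_t})(x-tU(x))\,\frac{dt}t.$$
For each $y$ we have $\int_0^\infty\mathbf 1_{A_t}(y)\,dt/t\le\log(C_2/c_2)$. Lemma 4 and then Lemma 3 yield
$$\int_\Sigma|D^kEf|^p\,d\gamma\le C\int J^p\,d\gamma\le C\|f\|^p_{W^{k,p}_2(O)}.$$

Thus $\|Ef\|_{W^{m,p}_2(X)}\le C\|f\|_{W^{m,p}_2(O)}$ for $f\in\mathcal C$ and all $m\ge0$, $1\le p<\infty$. By density, $E$ extends to each of these spaces. All the extensions agree with the one on $L^1(O)$, so they define a single operator. ∎

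## 6. Proof of Theorem D

For $r\ge2$, apply Theorem C. Let $1\le r<2$, and suppose every function extends. By the open mapping theorem, each $f\in W^{m,p}_2(O)$ has an extension $F$ whose norm is at most $C\|f\|_{W^{m,p}_2(O)}$.

Fix an integer $k>mp$. On the unit ball of $(H_k,\|\cdot\|)$, the Gaussian density is bounded above and below. There we have the Sobolev embedding $W^{m,p}\subset L^{p^*}$, with $1/p^*=1/p-m/k$. Apply it to $F$ on each slice, use Hölder's inequality, and integrate over the slices. For $0<\varepsilon\le1$ this gives
$$\|f\|_{L^p(O\cap\{\|P_kx\|<\varepsilon\})}\le C\varepsilon^m\|f\|_{W^{m,p}_2(O)}.\tag{17}$$

For $n>k$, take $f_n(x)=\exp(2x_n/(pa_n^2))$. Since $\partial_n=a_n\,\partial/\partial x_n$,
$$\|f_n\|_{W^{m,p}_2(O)}\le Ca_n^{-m}\|f_n\|_{L^p(O)}.\tag{18}$$
Let $\mu_n$ be the probability measure proportional to $f_n^p\mathbf 1_O\gamma$. We claim that
$$\int|x_i|^r\,d\mu_n\le a_n^2\qquad(i\ne n).\tag{19}$$

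Integrate out $x_n$, and put $s=\sum_{j\ne n}|x_j|^r$. With respect to their Gaussian law, the remaining coordinates have density proportional to
$$w(s)=\int_{-R}^{R}e^{(2t-t^2/2)/a_n^2}\,dt,\qquad R=(1-s)^{1/r},$$
with $w=0$ for $s\ge1$. The exponent has derivative at least $a_n^{-2}$ on $[-1,1]$, so $dw/dR\ge w/a_n^2$. Also $dR/ds\le-1/r$. Therefore $w(s)e^{s/(ra_n^2)}$ is nonincreasing.

Now condition on all $x_j$ with $j\ne i,n$. The density of $x_i$ is $e^{-|t|^r/(ra_n^2)}$ times a nonincreasing function of $|t|$. By Chebyshev's inequality for oppositely ordered functions, the conditional mean of $|x_i|^r$ is at most
$$\frac{\int|t|^re^{-|t|^r/(ra_n^2)}dt}{\int e^{-|t|^r/(ra_n^2)}dt}=a_n^2.$$
This proves (19).

Put $\varepsilon_n=(2ka_n^2)^{1/r}$. By Markov's inequality, $\mu_n(\|P_kx\|<\varepsilon_n)\ge1/2$. For large $n$, (17) and (18) then give
$$1\le C\,a_n^{m(2/r-1)}.$$
This is impossible, because $a_n\to0$ and $r<2$. ∎

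## References

1. Z. Wang, J. Yu, F. Zhang, X. Zhang and S. Zhao, *Sobolev spaces in infinite dimensions*, arXiv:2602.04136.
2. *Extension of Sobolev functions on balls in infinite dimensions*, arXiv:2606.06229.
3. M. Hino, *Dirichlet spaces on H-convex sets in Wiener space*, Bull. Sci. Math. 135 (2011); arXiv:1105.3300.
4. V. I. Bogachev, A. Yu. Pilipenko and A. V. Shaposhnikov, *Sobolev functions on infinite-dimensional domains*, J. Math. Anal. Appl. 419 (2014); arXiv:1309.5475.
5. R. Deville, G. Godefroy and V. Zizler, *Smoothness and Renormings in Banach Spaces*, Longman, 1993.
6. V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.
7. V. Goodman, *A divergence theorem for Hilbert space*, Trans. Amer. Math. Soc. 164 (1972).
8. N. G. Meyers and J. Serrin, *H = W*, Proc. Nat. Acad. Sci. USA 51 (1964).
9. H. Whitney, *Analytic extensions of differentiable functions defined in closed sets*, Trans. Amer. Math. Soc. 36 (1934).
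10. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
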